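\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Optimal lateral doping for uniform gain in wide III-N lasing stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To pump wide stripes of group-III nitride quantum wells by a lateral current,
we propose to replace the $i$ region of a planar $p-i-n$ structure by a region
with graded doping. Within the quasi-neutral drift-diffusion theory with Fermi
statistics, we construct a doping profile that makes the gain exactly uniform
over a stripe of any width. If the recombination rate depends on the product
$np$ and the gain exceeds $27\%$ of its saturated value, we prove that this
profile gives the widest stripe of all doping profiles at a given current. For
GaN with bimolecular recombination and blocking contacts, the current is less
than 1.39 times the minimum set by recombination, at every width. A wide
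uniformly doped stripe needs at least four times this minimum, and the current
of an undoped stripe grows exponentially with the width.
\end{abstract}

\maketitle

Laser diodes based on group-III nitrides now operate from the visible to the
deep ultraviolet,~\cite{Nakamura,Zhang} but the supply of holes across the
epitaxial layers still limits their performance. Komirenko, Kim, Kochelap, and
Zavada~\cite{KKKZ} proposed to inject both carriers \emph{along} the quantum
wells (QWs). For their lateral current pumped emitter (LACE) they calculated
population inversion in an undoped region three diffusion lengths wide. Hole
gases with densities of about $5\times10^{13}\,$cm$^{-2}$ have since been
obtained in GaN/AlN,~\cite{Chaudhuri} and laterally injected lasers have been
made in other III-V materials.~\cite{Sargent2,DeSimoni,Matsuo}

The main difficulty of lateral pumping is the width of the active region. An
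undoped stripe is filled by ambipolar diffusion from its edges, so the edges
must be overpumped before the middle is inverted. The established remedies are
a narrow stripe, lateral heterobarriers, and $p$ doping of the barrier
layers.~\cite{Sargent1,Sargent2,Matsuo}

It is known that uniform doping lets an injected plasma drift beyond the
diffusion length, although its density is then
nonuniform.~\cite{Lampert} It is also known that a current accumulates carriers
where the doping varies.~\cite{Gunn} A uniform product $np$ has been found in
undoped organic layers with equal mobilities, where the current is limited by
space charge.~\cite{Grede} Doping profiles of lasers have been optimized
numerically by optimal control methods.~\cite{Peschka} We are not aware of an
exact design for uniform gain, or of a proof that a laser doping profile is
globally optimal. In this Letter, we give both for the LACE.

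The proposed structure is a QW of fixed composition with an active stripe
$0\le x\le w$, a $p$ contact on the left, and an $n$ contact on the right. The
barriers next to the stripe carry a net areal density $N(x)$ of ionized
acceptors, with $N<0$ for donors. This density decreases from the $p$ side to
the $n$ side, and could be set by a graded implantation dose. The share of the
current that holes carry by drift therefore decreases along $x$, and the share
of the electrons increases. As a result, the current deposits electron-hole
pairs throughout the stripe. We choose $N(x)$ so that the local supply matches
the recombination at the required gain.

As in Ref.~\onlinecite{KKKZ}, we assume quasi-neutrality, one parabolic subband
for each carrier, constant mobilities $\mu_n,\mu_p$, and a uniform temperature
$T$. The subband gap $E_G$ does not depend on $x$. We write the areal
concentrations as $n=N_cu$ and $p=N_vv$, where
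$N_{c,v}=m_{n,p}k_BT/\pi\hbar^2$. The occupations of the subband edges are
$f_n=1-e^{-u}$ and $f_p=1-e^{-v}$. The peak gain $g$ in units of its saturated
value,~\cite{Vahala} and the splitting of the quasi-Fermi levels $F_n,F_p$, are
given by
\begin{equation}\label{gs}
g=1-e^{-u}-e^{-v},\qquad
s\equiv\frac{F_n-F_p-E_G}{k_BT}=\ln[(e^u-1)(e^v-1)]=\ln(1+ge^{u+v}).
\end{equation}
The recombination rate $R(n,p)$ is smooth, positive, and increasing in each
argument. Our requirement is $g\ge\gamma$ on the whole stripe, for a prescribed
$0<\gamma<1$.

Let $J=eI$ be the current per QW and per unit cavity length, and let
$\theta(x)$ be the fraction carried by electrons. Then
$eI\theta=\mu_nnF_n'$ and $eI(1-\theta)=\mu_ppF_p'$, and the transport
equations become
\begin{align}
&\theta'=\frac{R}{I},\qquad p-n=N(x),\label{cont}\\
&s'=\frac{I}{V_T}\,G,\qquad
G=\frac{\theta}{\mu_nn}-\frac{1-\theta}{\mu_pp}=\frac{\theta-\beta}{\sigma}.
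\label{force}
\end{align}
Here $V_T=k_BT/e$, $\beta=\mu_nn/\Sigma$ is the electron share of
$\Sigma=\mu_nn+\mu_pp$, and $\sigma=\beta(1-\beta)\Sigma$. We allow any
piecewise continuous $N$, with $\theta$ and $s$ continuous. The boundary
conditions are
\begin{equation}\label{bc}
I\theta(0)=L_n(s(0)),\qquad I[1-\theta(w)]=L_p(s(w)).
\end{equation}
The leakage fluxes $L_n,L_p$ are arbitrary nonnegative, continuous,
nondecreasing functions, which may also depend on $I$. Hence
$0\le\theta\le1$. Ideal heterobarriers give \emph{blocking contacts},
$L_n=L_p=0$. Doped contacts without heterobarriers are treated below.

The states with $g=\gamma$ form a curve $\Gamma$, which we parametrize by
$-1<z<1$:
\begin{equation}\label{curve}
u=a-\ln(1-z),\qquad v=a-\ln(1+z),\qquad a=\ln\frac{2}{1-\gamma}.
\end{equation}
Along $\Gamma$, $n$ increases, $p$ decreases, and $\beta(z)$ increases from 0
to 1. The splitting equals
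\begin{equation}\label{S}
S(z)=\ln\left[1+\frac{\gamma e^{2a}}{1-z^2}\right],
\end{equation}
which is even, increases with $|z|$, and has $S''(0)>0$. We denote the rate on
$\Gamma$ by $r(z)$, and put $R_c=r(0)$ and $\beta_c=\beta(0)$. We assume that
leakage does not exhaust the current already at the lowest splitting:
\begin{equation}\label{cond}
L_n(S(0))<I\beta_c,\qquad L_p(S(0))<I(1-\beta_c).
\end{equation}
For blocking contacts this holds at every current.

To obtain uniform gain, we look for a solution that stays on $\Gamma$, with
$\theta=\Theta(z)$. Dividing Eq.~(\ref{force}) by Eq.~(\ref{cont}) gives
\begin{equation}\label{design}
(\Theta-\beta)\frac{d\Theta}{dz}=H(z),\qquad
H=\frac{V_T}{I^2}\,\sigma r\,\frac{dS}{dz}.
\end{equation}
Its integral curves are the trajectories of $\dot z=\Theta-\beta(z)$,
$\dot\Theta=H(z)$. At the fixed point $(0,\beta_c)$ the eigenvalues satisfy
$\lambda^2+\beta'(0)\lambda-H'(0)=0$. Since $H'(0)>0$, this point is a saddle.
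Its unstable separatrix is a smooth curve~\cite{Hartman} of slope
$\beta'(0)+\lambda_+$, where $\lambda_+>0$. We take this curve as $\Theta(z)$.

Near the saddle, $\delta=\Theta-\beta$ has the sign of $z$. For $z>0$ it obeys
$d\delta/dz=H/\delta-d\beta/dz$ with $H>0$. Thus $\delta$ increases whenever
it is small, and it cannot return to zero. It also stays finite, because
\begin{equation}\label{delta}
\delta^2\le2\int_0^zH\,dz .
\end{equation}
The same holds for $z<0$ with the signs reversed. Hence $\Theta$ exists for all
$|z|<1$, and $d\Theta/dz=H/\delta>0$. If $\Theta$ stayed below 1, we would have
$d\Theta/dz>H$ for $z>0$. This is impossible, since $\sigma r$ is bounded away
from zero on $\Gamma$ and $S\to\infty$, so that $\int^1H\,dz=\infty$. Therefore
$\Theta$ reaches 1, and likewise 0. By Eq.~(\ref{cond}) and monotonicity, the
equations $I\Theta=L_n(S)$ and $I(1-\Theta)=L_p(S)$ have unique roots $z_-<0$
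and $z_+>0$, respectively. We conclude that \emph{the smooth, bounded,
decreasing profile}
\begin{equation}\label{profile}
N=N_v[a-\ln(1+z)]-N_c[a-\ln(1-z)],\qquad
x=I\int_{z_-}^{z}\frac{d\Theta}{r},
\end{equation}
\emph{gives $g=\gamma$ at every point of a stripe of width $W(I)=x(z_+)$.}
This holds for any $\gamma$ and any recombination law, with diffusion fully
included.

We next show that a device with this profile settles into the designed state
$n_*(x),p_*(x)$. At fixed current the time-dependent equation is
$\partial n/\partial t=I\theta'-R$, with $I\theta=I\beta+V_T\sigma s'$.
Consider a maximal interval on which $n>n_*$, or equivalently $s>s_*$. If its
left end is inside the stripe, the concentrations coincide there and
$s'\ge s_*'$, so $\theta\ge\theta_*$. If its left end is $x=0$,
Eq.~(\ref{bc}) gives the same inequality. At the right end,
$\theta\le\theta_*$ for the same reasons. Integrating over all such intervals,
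and over those with $n<n_*$, we obtain the usual contraction inequality
\begin{equation}\label{stab}
\frac{d}{dt}\int|n-n_*|\,dx\le-\int|R-R_*|\,dx .
\end{equation}
Thus the steady state is unique. For $R=Bnp$ we have
$R-R_*=B(n+p_*)(n-n_*)$, so a deviation of any size decays at a rate of at
least $B\min p_*$.

To compare Eq.~(\ref{profile}) with all other profiles, we now assume
\begin{equation}\label{class}
R=\Phi(np)\ \text{with }\Phi'>0,\qquad
\gamma\ge\gamma_0\equiv1-2\exp(-1)\approx0.264 .
\end{equation}
This includes bimolecular recombination, as well as the linear law of
Ref.~\onlinecite{KKKZ} and the $ABC$ law when they are written for the density
$\sqrt{np}$. The range of $\gamma$ contains the most economical operating point
for $R=Bnp$, since $\gamma/R_c$ is largest at $e^a=a+2$, or
$\gamma\approx0.36$.

We first describe the states with $g\ge\gamma$ at a fixed $s>0$. Write
$u=\varphi(s/2+y)$ and $v=\varphi(s/2-y)$, where $\varphi(\xi)=\ln(1+e^\xi)$.
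The sum $u+v$ is even and strictly convex in $y$. Hence
$g=(e^s-1)e^{-u-v}$ decreases with $|y|$, from $\tanh(s/4)$ to zero. It follows
that $g\ge\gamma$ requires $s\ge S(0)$, so that $s=S(\zeta)$ for a unique
$\zeta\ge0$. The allowed states form a segment in $y$ whose ends are the points
$\pm\zeta$ of $\Gamma$. For $0\le\theta\le1$, $G$ strictly decreases with $y$,
so it is smallest at $+\zeta$. Also, $\ln\varphi$ is concave, because
$\varphi'/\varphi=(1-e^{-\varphi})/\varphi$ decreases. Hence $\ln(uv)$ is even
and concave in $y$, and is smallest at the ends. Every allowed state therefore
obeys
\begin{equation}\label{key}
R\ge r(\zeta),\qquad
G\ge G(\theta,\zeta)\equiv\frac{\theta-\beta(\zeta)}{\sigma(\zeta)} .
\end{equation}
Moreover, on $\Gamma$,
\[
(1-z^2)\frac{d(uv)}{dz}=2az-(1+z)\ln(1+z)+(1-z)\ln(1-z).
\]
The right side vanishes at $z=0$. Its derivative, $2a-2-\ln(1-z^2)$, is
positive for $z\ne0$, since $\gamma\ge\gamma_0$ means $a\ge1$. Thus $r$ is even
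and strictly increases with $|z|$. In particular, $R\ge R_c$, and $eR_cw$ is
the minimum current set by recombination.

Now take any profile that gives $g\ge\gamma$ on $[0,w]$ with the same current
and contacts. Let $x_0$ be the point where $\theta=\beta_c$. We put $x_0=0$ if
$\theta>\beta_c$ everywhere, and $x_0=w$ if $\theta<\beta_c$ everywhere. Write
$W=w_-+w_+$, where $w_-$ and $w_+$ are the lengths of the designed stripe with
$z<0$ and $z>0$. We show that $w-x_0\le w_+$ by a comparison argument of
Kamke's type.~\cite{Kamke}

Suppose that $x_0<w$. Shift the designed solution $\theta_*,s_*$ so that $z=0$
at $x_0$, and continue it along $\Gamma$ up to $\theta_*=1$. Put
$X=\max(\theta_*-\theta,0)$ and $Y=\max(s_*-s,0)$. Both vanish at $x_0$. Where
$s\ge s_*$, we have $\zeta\ge z$ and hence $\theta'\ge\theta_*'$. Where
$s<s_*$, we have $\zeta<z$ and $G\ge G(\theta,\zeta)\ge G(\theta,z)$, so that
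\[
(\theta_*-\theta)'\le\frac{r(z)-r(\zeta)}{I}\le KY,\qquad
(s_*-s)'\le\frac{I(\theta_*-\theta)}{V_T\,\sigma(z)}\le KX .
\]
The constant $K$ is finite: $dr/dS$ stays bounded at $z=0$, because $r$ is even
and $S''(0)>0$. Thus $(X+Y)'\le K(X+Y)$ almost everywhere, and Gronwall's
inequality gives $X=Y=0$. Since $\theta$ strictly increases and cannot exceed
1, the continued solution extends at least to $x=w$. At that point
\begin{equation}\label{chain}
I(1-\theta_*)\ge I(1-\theta)=L_p(s)\ge L_p(s_*),
\end{equation}
which means $z\le z_+$, or $w-x_0\le w_+$. Equations~(\ref{cont})--(\ref{bc})
keep their form if we reverse $x$ and exchange electrons with holes. The same
argument then gives $x_0\le w_-$.

If $w=W$, both bounds are attained and Eq.~(\ref{chain}) is an equality. Then
$\theta=\theta_*$ at $x_0$ and at $w$, while
$I\theta'\ge r(\zeta)\ge r(z)=I\theta_*'$ in between. This forces
$\theta=\theta_*$ and $\zeta=z$. Equation~(\ref{force}) now gives
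$G=G(\theta,z)$, which holds only at the point $z$ of $\Gamma$. The left part
is treated in the same way. We have proved that, \emph{under conditions
(\ref{cond}) and (\ref{class}), every doping profile with $g\ge\gamma$
throughout the stripe has}
\begin{equation}\label{opt}
w\le W(I),
\end{equation}
\emph{with equality only for the profile (\ref{profile}).} The comparison
includes undoped and uniformly doped stripes, shifted junctions, and lateral
doping superlattices.

The width $W$ can be bounded without solving Eq.~(\ref{design}). Since
$\delta$ has the sign of $z$, the designed state at a given $\theta$ lies
between $z=0$ and the point of $\Gamma$ where $\beta=\theta$. Its rate is
therefore at most the rate at that point. For blocking contacts this yields
\begin{equation}\label{eta}
\eta\,\frac{I}{R_c}\le W(I)\le\frac{I}{R_c},\qquad
\eta=\int_0^1\frac{R_c}{r}\,d\beta .
\end{equation}
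The separatrix depends continuously on $I$, so \emph{every width $w$ is reached
at a current not exceeding $eR_cw/\eta$.} The factor $\eta$ depends on the
mobilities only through their ratio. By Eq.~(\ref{delta}), $\Theta\to\beta$ as
$I\to\infty$. Hence $WR_c/I\to\eta$, and for a wide stripe
Eq.~(\ref{profile}) becomes an explicit quadrature.

If condition (\ref{class}) fails, the bound $W\ge I\int d\beta/\bar r$ remains,
where $\bar r(z)$ is the maximum of $r$ between 0 and $z$. Any profile obeys
$w\le I/\min_\Gamma R$. The design is then within a factor of the optimum that
does not depend on the width. We do not claim exact optimality in that case.

Consider now the contacts of the original LACE, which are long regions with
$N=p_0$ and $N=-n_0$ and a minority lifetime $\tau_c$. In any region of
constant $N$, the diffusion flux $q=I(\theta-\beta)$ satisfies
\begin{equation}\label{q}
q=Dn',\qquad q'=R-I\beta',\qquad
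D=V_T\sigma\frac{ds}{dn}=(1-\beta)D_n+\beta D_p ,
\end{equation}
where $D_n=V_T\mu_nu/f_n$ and $D_p=V_T\mu_pv/f_p$ increase with injection. In
the $p$ contact, the solution is the trajectory that leaves the saddle $n=q=0$.
It has $q>0$, because $q'=R>0$ at any zero of $q$. Thus $\theta$ and $s$
increase together, and the leakage $L_n=I\beta+q$ has the form assumed in
Eq.~(\ref{bc}). Since $\beta'>0$, we also have
$q^2\le2\int DR\,dn\le n^2D_{\max}/\tau_c$. The $n$ contact is analogous.

Let $z_p<0$ and $z_n>0$ be the points of $\Gamma$ with $p-n=p_0$ and
$n-p=n_0$. Let $Q_n=n\sqrt{D_{\max}/\tau_c}$ and
$Q_p=p\sqrt{D_{\max}/\tau_c}$ be the bounds on $|q|$ in the two contacts at
these states. If $z_-\le z_p$, then
$L_n(S(z_-))\ge I\beta(z_p)\ge I\beta(z_-)>I\Theta(z_-)$, contrary to the
definition of $z_-$. Hence $z_->z_p$, and similarly $z_+<z_n$. This means that
\emph{the optimal stripe is nowhere more heavily doped than its contacts.} It
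also gives $\Theta(z_-)\le\beta(z_p)+Q_n/I$ and
$\Theta(z_+)\ge\beta(z_n)-Q_p/I$, so that
\begin{equation}\label{leak}
W\ge\frac{\tilde\eta I-Q_n-Q_p}{R_c},\qquad
\tilde\eta=\int_{\beta(z_p)}^{\beta(z_n)}\frac{R_c}{r}\,d\beta .
\end{equation}
Condition (\ref{cond}) holds here whenever
$\beta(z_p)+Q_n/I<\beta_c<\beta(z_n)-Q_p/I$.

To find how much is gained by grading, we apply Eq.~(\ref{q}) to a stripe with
constant $N\ge0$ and blocking contacts. The case $N<0$ is its mirror image. We
have $q(0)<0<q(w)$ and $|q|\le I$, and $q'>0$ at any zero of $q$. Thus $n$ has
a single minimum, which we label by $m$. For a rate that grows without bound,
define
\[
Q^2(n)=2\int_{n_m}^nDR\,dn,\qquad \ell(I)=\int_0^I\frac{dQ}{R}.
\]
To the left of the minimum, $\beta'\le0$, so $|q|\ge Q$. The length of this
part is $\int D\,dn/|q|\le\ell(I)$. To the right, $\beta'\ge0$, so $q\le Q$,
and the length is $\int(I\,d\beta+dq)/R$. Integration by parts gives
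$\int dq/R\le\int_{n_m}^\infty\min(Q,I)\,d(-1/R)=\ell(I)$. Hence
$w\le I\int d\beta/R+2\ell(I)$. For $N=0$, $\beta$ is constant and $|q|=Q$. In
that case $w=\ell(I\beta)+\ell(I-I\beta)\le2\ell(I/2)$, since $\ell$ is
concave.

For $R=Bnp$ we can write $R=Bp^2(\mu_p/\mu_n)\beta/(1-\beta)$, with
$p\ge p_m$. Using $\ln(1/\beta)\le(1-\beta)/\sqrt\beta$, we find
\[
R_m\int\frac{d\beta}{R}\le
\frac{\beta_m}{1-\beta_m}\ln\frac1{\beta_m}-\beta_m
\le\sqrt{\beta_m}-\beta_m\le\frac14 .
\]
Let $\Lambda^2$ be an upper bound for $D/(dR/dn)$ at $g\ge\gamma$. Since
$ds/dn=1/(N_cf_n)+1/(N_vf_p)$ and $f_n,f_p>\gamma$, the value
$V_T\mu_p(N_c^{-1}+N_v^{-1})/(\gamma B)$ serves for all $N$. Then
$Q^2\le\Lambda^2(R^2-R_m^2)$, and with $R_m\ge R_c$ we obtain
\begin{align}
w&\le\frac{I}{4R_c}+2\Lambda\,\mathrm{arsinh}\frac{I}{\Lambda R_c}
&&\text{for any constant }N,\label{unif}\\
I&\ge2\Lambda R_m\sinh\frac{w}{2\Lambda}&&\text{for }N=0.\label{undoped}
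\end{align}
Thus, as $w\to\infty$, even the best uniform doping needs at least four times
the minimum current. For an undoped stripe with Auger recombination,
$R\ge Cn^3$ and $D\propto n$ at large $n$. The integral
$\ell(\infty)=\int D\,dn/Q$ then converges, and no current is sufficient beyond
a finite width. The graded stripe has no such limit.

For numerical estimates, we take the GaN parameters of
Ref.~\onlinecite{KKKZ}: $m_n=0.18\,m_0$, $m_p=0.8\,m_0$, and
$\mu_n=20\mu_p=500\,$cm$^2$/Vs. Then $\beta=4.5u/(4.5u+v)$. We set
$\gamma=\gamma_0$. All the numbers below are evaluations of the bounds derived
above. Table~\ref{t1} lists points of $\Gamma$. Taking the largest $r$ on each
interval gives $\eta>0.72$ for $R=Bnp$, and $\eta>0.78$ for
$R=\sqrt{np}/\tau$, at any temperature. By Eqs.~(\ref{eta}) and (\ref{unif}),
grading lowers the current of a sufficiently wide bimolecular stripe at least
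2.8 times relative to the best uniform doping.

The main example of Ref.~\onlinecite{KKKZ} has $T=80\,$K, $J=16\,$mA/mm,
$\tau=1\,$ns, $\tau_c=0.1\,$ns, and $p_0=n_0/2=5\times10^{12}\,$cm$^{-2}$. The
densities reported there correspond to a gain that varies between $0.15$ and
$0.62$ over $3.6\,\mu$m. We use $R=\sqrt{np}/\tau$, which gives
$R_c=1.09\times10^{21}\,$cm$^{-2}$s$^{-1}$. Our lower bounds on $W$ also hold
for any smaller rate, such as $2np/[(n+p)\tau]$. The points $z_p$ and $z_n$
have $(u,v)=(0.458,2.27)$ and $(20.7,0.307)$, with $\beta=0.475$ and $0.997$.
Hence $\tilde\eta>0.50$. In the $p$ and $n$ contacts,
$D_{\max}\le4.3$ and $0.44\,$cm$^2$/s, so $Q_n$ and $Q_p$ are both below
$5\times10^{16}\,$cm$^{-1}$s$^{-1}$. Equation~(\ref{leak}) gives
$W>3.6\,\mu$m. With the same current and contacts, the gain is now uniform and
1.8 times the earlier minimum.

The two calculations differ in two respects. We include the drift of minority
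carriers into the contacts. We also use the Einstein relation, which for these
mobilities gives a nondegenerate ambipolar diffusion length of $0.18\,\mu$m
rather than the $1.2\,\mu$m quoted in Ref.~\onlinecite{KKKZ}. For a comparison
within one model, let both stripes have blocking contacts. At $N=0$, the state
with $g=\gamma_0$ has $u=2.14$, so $n_m=1.11\times10^{12}\,$cm$^{-2}$ and
$D_m=0.605\,$cm$^2$/s. A larger minimum density only reduces $\ell$. Because
$D/n$ decreases with $n$, we have $Q^2\le Q_0^2[(n/n_m)^3-1]$ with
$Q_0=n_m\sqrt{2D_m/3\tau}$. For $I>2Q_0$ it follows that
$w\le2\sqrt{2D_m\tau/3}\,[3(I/2Q_0)^{1/3}-2]$. At $16\,$mA/mm the undoped
stripe is at most $2.6\,\mu$m wide, while the graded stripe is wider than
$7.1\,\mu$m.

At $300\,$K we take $R=Bnp$ with the illustrative value
$B=10^{-4}\,$cm$^2$/s, so that $R_c=1.68\times10^{21}\,$cm$^{-2}$s$^{-1}$. For
$N=0$, the ratio $D/(dR/dn)$ decreases with $n$, and we may use
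$\Lambda=0.522\,\mu$m and $R_m=1.03R_c$. The results are collected in
Table~\ref{t2}. Grading lowers the current more than 3 times at $3.6\,\mu$m,
and more than 500 times at $10\,\mu$m. These entries assume blocking contacts
and put no cap on the doping, but most of the advantage survives with doped
contacts. For $p_0=5\times10^{13}\,$cm$^{-2}$, $n_0=10^{13}\,$cm$^{-2}$, and
$\tau_c=0.1\,$ns, the points $z_p$ and $z_n$ have $(u,v)=(0.311,5.86)$ and
$(6.52,0.309)$. Then $\tilde\eta>0.69$, $Q_n<2.4\times10^{17}$, and
$Q_p<3.5\times10^{17}\,$cm$^{-1}$s$^{-1}$. A current of $53\,$mA/mm gives
uniform gain over more than $10\,\mu$m, without any heterobarrier.

The price of a wide stripe is its voltage, $eV=F_n(w)-F_p(0)$. We integrate the
identity $\beta F_n'+(1-\beta)F_p'=eI/\Sigma$ by parts and use the monotonicity
of $\beta$ in the design:
\begin{align}
V-\frac{E_G}{e}&=\int_0^W\frac{I\,dx}{\Sigma}
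+V_T\left\{\beta s\big|_{x=0}+(1-\beta)s\big|_{x=W}+\int s\,d\beta\right\}
\nonumber\\
&\le\frac{IW}{\Sigma_{\min}}+V_T\,s_{\max}.\label{volt}
\end{align}
On $\Gamma$, $\Sigma$ is smallest at $e^{-u}=4.5e^{-v}$, where it equals
$4.3\,\mu_pN_v$. For a $3.6$-$\mu$m stripe with doped contacts at $80\,$K, the
bound is $1.6\,$V, compared with about $0.6\,$V in Ref.~\onlinecite{KKKZ}. At
$300\,$K the bound on the Ohmic term approaches $E_G/e$ near $w=10\,\mu$m
(Table~\ref{t2}), so heating will limit much wider stripes. Like the original
model, ours omits heating, higher subbands, electron-hole drag, and the effect
of doping on the mobilities, the optical loss, and the transition energy and
strength. Optimality has been proved within this model.

In conclusion, a graded lateral doping removes the diffusion limit on the width
of a laterally pumped QW emitter. The profile (\ref{profile}) makes the gain
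exactly uniform, at a current that grows only linearly with the width. For
rates that depend on $np$ and gains above $\gamma_0$, no other doping profile
pumps as wide a stripe with the same current and contacts. For GaN, our
estimates indicate uniform room-temperature gain over $10\,\mu$m at about
$50\,$mA/mm per QW.

\newpage
\begin{table}[h]
\caption{Points of the curve $\Gamma$ for $\gamma=\gamma_0$ in GaN. The ratio
$r/R_c$ equals $uv$ for $R=Bnp$, and $\sqrt{uv}$ for $R=\sqrt{np}/\tau$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$\max(u,v)$ & 1 & 2 & 3 & 4 & 6 & 10\\ \hline
$\min(u,v)$ & 1 & 0.510 & 0.377 & 0.332 & 0.310 & 0.307\\
$uv$ & 1 & 1.020 & 1.131 & 1.328 & 1.861 & 3.069\\
$\beta$ on the $p$ side ($v\ge u$) & 0.818 & 0.534 & 0.361 & 0.272 & 0.189 & 0.121\\
$\beta$ on the $n$ side ($u\ge v$) & 0.818 & 0.946 & 0.973 & 0.982 & 0.989 & 0.993
\end{tabular}
\end{ruledtabular}
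\end{table}

\begin{table}[h]
\caption{Current per QW needed for $g\ge\gamma_0$ across a GaN stripe at
$300\,$K, with $B=10^{-4}\,$cm$^2$/s and blocking contacts. The last column is
the Ohmic term of Eq.~(\ref{volt}) for the graded stripe.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$w$ & Minimum, $eR_cw$ & Graded, Eq.~(\ref{eta}) &
Undoped, Eq.~(\ref{undoped}) & Ohmic drop\\
$\mu$m & mA/mm & mA/mm & mA/mm & V\\ \hline
3.6 & 9.7 & $<13.5$ & $>45$ & $<0.33$\\
6 & 16.1 & $<22.5$ & $>440$ & $<0.91$\\
10 & 26.9 & $<37.5$ & $>2\times10^4$ & $<2.6$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
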